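\documentclass[onecolumn,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Steady hyperfine ensemble and entanglement of a spinor BEC scattered by an atom beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A condensate of $N$ spin-1 atoms in a frozen spatial mode is scattered by a beam of atoms with zero mean spin. The amplitudes are obtained in closed form to all orders in the interaction, and the steady state of the condensate is derived for large $N$. The total spin generally does not become sharp. It is distributed as a power law times a Gibbs factor, with an exponent fixed by one population of the beam. For the zero-polarized beam and negligible level splitting, the density of $s/N$ is $\frac32\sqrt{s/N}$, the magnetization is Gaussian, and the entanglement entropy of condensate and beam is $\frac32\ln N$ plus an explicit constant. In the Born approximation this ensemble occurs for scattering lengths with $-\frac12<a_0/a_2<\frac52$. Outside the closure of this interval the same beam magnetizes the condensate completely.
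\end{abstract}

\maketitle

A quantum system acquires a statistical ensemble by becoming entangled with its surroundings.\cite{kaufman} One of the simplest surroundings is a stream of particles that scatter one at a time. Wave packets narrow in energy remove the coherence between the levels of the target, and a thermal stream then brings it to the Gibbs state.\cite{jacob} For a stream that is not thermal, detailed balance is generally lost and the ensemble has to be found from the dynamics.

A spin-1 Bose-Einstein condensate is a natural target for this problem. When its spatial mode is frozen it still has $(N+1)(N+2)/2$ hyperfine states.\cite{ho,law} Li, Bao and Zheng obtained the Born amplitudes for one atom scattered by such a condensate, together with the resulting entanglement entropy, which is at most $\ln9$.\cite{li} From the branch ratios they inferred that a zero-polarized beam removes the magnetization and slowly raises a large total spin, and they suggested that scattering may establish thermal ensembles. They did not determine the ensemble. Xu, Zeng, Domanski and Li iterated the Born map numerically for a spin-independent interaction and found a Gaussian-like steady magnetization.\cite{xu} Their calculation fixes the total spin at $N$, because the channel that lowers it is suppressed by $1/N$.

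The present paper determines the steady ensemble in the whole hyperfine space, with error bounds, for beams with equal populations of the components $\pm1$. We first extend the amplitudes of Ref.~\cite{li} to all orders. We then show that the channels which change the total spin, when they are open, spread it over a macroscopic range. The entanglement of the condensate with the beam therefore grows without bound as $N$ increases.

We use the setting of Ref.~\cite{li}. The incident atom is in the s-wave and is too slow to excite the spatial mode. The condensate states are $|s,m\rangle$ with $s=N,N-2,\dots$ and $|m|\le s$, and their energy $E_s$ is proportional to $s(s+1)$. The atom has spin $\bm f$ and component $\mu$. The outgoing channels are distinguishable by polarization and wave number.

The spin part of the interaction is $V=2\sum_{j=1}^N(a_0\mathcal P^{(0)}_j+a_2\mathcal P^{(2)}_j)$, where $\mathcal P^{(F)}_j$ projects the incident atom and atom $j$ on pair spin $F$. Put
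\begin{equation}
g=\frac{a_2+2a_0}{3},\qquad g'=\frac{2(a_2-a_0)}{3},\qquad g_1=g+2g'=\frac{5a_2-2a_0}{3}.
\end{equation}
Each term of $V$ equals $a_2+g\,{\rm SWAP}_j+g'\bm f\cdot\bm f_j$, as one checks on the three pair spins. Let $\bm S$ be the condensate spin and $\Pi$ the projector on the symmetric spin states of all $N+1$ atoms. Since $1+\sum_j{\rm SWAP}_j=(N+1)\Pi$,
\begin{equation}
V=(N-1)a_2+N\hat V,\qquad N\hat V=g(N+1)\Pi+g'(\bm S\cdot\bm f+1).
\end{equation}

The total angular momentum $J$ of atom and condensate is conserved. On $J=s$ we have $\hat V=0$. Every other $J$ couples at most the two spins $s=J-1$ and $J+1$. There $\Pi$ projects on the vector of fractional parentage coefficients of $N+1$ atoms.\cite{bao,li} The squares of these coefficients are $B_J/(N+1)$ and $A_J/(N+1)$, with
\[
B_J=\frac{J(N+J+2)}{2J+1},\qquad A_J=\frac{(J+1)(N+1-J)}{2J+1}.
\]
With a suitable choice of phases, the block and its eigenvalues are
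\begin{align}
\hat V_J&=\frac1N\begin{pmatrix}gB_J+g'J&g\sqrt{A_JB_J}\\ g\sqrt{A_JB_J}&gA_J-g'(J+1)\end{pmatrix},\label{block}\\
2Nz_\pm&=g(N+1)-g'\pm\sqrt{[g(N+1)-g']^2+4g'a_2J(J+1)}.\nonumber
\end{align}
For $J=0$ and $J=N+1$ the missing state decouples.

When the splitting of $E_s$ is negligible against the incident energy $\epsilon$, each eigenspace of $V/N$ is an ordinary potential scattering problem. Let $\delta(z)$ be its phase shift for the eigenvalue $z$. This is a smooth function, which we keep fixed as $N$ grows. With $z_0=(N-1)a_2/N$, the scattering matrix is $e^{2i\delta(z_0)}+\mathcal T$, where
\[
\mathcal T=F(\hat V),\qquad F(z)=e^{2i\delta(z_0+z)}-e^{2i\delta(z_0)}.
\]
In terms of Clebsch-Gordan coefficients (CGs), with $M=m+\mu=m'+\mu'$, the amplitudes to all orders are
\begin{align}
\langle\mu';s',m'|\mathcal T|\mu;s,m\rangle&=\sum_Jt_J(s',s)\,C^{J,M}_{s',m';1,\mu'}C^{J,M}_{s,m;1,\mu},\label{amp}\\
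t_J&=\frac{F(z_+)(\hat V_J-z_-)-F(z_-)(\hat V_J-z_+)}{z_+-z_-}.\label{tJ}
\end{align}
Here $t_s(s,s)=0$, and a limit is understood if $z_+=z_-$. The squared elements of the scattering matrix are the exact branch ratios, and their Shannon entropy is the entanglement produced by one atom. The Born approximation is $F(z)\propto z$.

Our results on steady scattering need only a few properties of the amplitudes. Write
\[
x=s/N,\qquad \ell=s+\tfrac12,\qquad c=m/\ell .
\]
Constants $C$ and $O(\cdot)$ are independent of $N,s,m$. Any rotationally invariant $\mathcal T$ has the form (\ref{amp}). Define
\[
\alpha_s=t_{s+1}(s,s)-t_s(s,s),\qquad \beta_s=t_{s-1}(s,s)-t_s(s,s),\qquad T^\pm_s=|t_{s\pm1}(s\pm2,s)|^2,
\]
with the value zero for absent channels. We require the following.

(a) Up to $O(1/\ell)$, the quantities $\alpha_s,\beta_s,T_s^\pm$ equal functions $\alpha(x),\beta(x),T(x)$ of class $C^2[0,1]$. Also $T(0)>0$, and $T_s^+>0$ for $s\le N-2$.

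(b) $e^{-\Phi_s}T_s^+=e^{-\Phi_{s+2}}T_{s+2}^-$, where $\Phi_s=\Phi(x)+O(1/N)$ and $\Phi$ is Lipschitz.

(c) $h(x)=(|\alpha|^2-|\beta|^2)/2x$ is of class $C^2[0,1]$ and has no zero.

These conditions can be read off from (\ref{block}) and (\ref{tJ}). For large $N$ the eigenvalues are $(g\pm\Delta)/2+O(1/N)$ with $\Delta^2=g^2(1-x^2)+g_1^2x^2$. Let $F_\pm$ be the limiting values of $F$ at these points. Then
\begin{equation}
\alpha,\beta=\frac{F_++F_-}{2}\pm\frac{g_1x(F_+-F_-)}{2\Delta},\quad
T=\frac{g^2(1-x^2)|F_+-F_-|^2}{4\Delta^2},\quad
h=\frac{g_1(|F_+|^2-|F_-|^2)}{2\Delta}.
\label{limits}
\end{equation}
Thus (a)--(c) hold for large $N$, with $\Phi=0$, whenever $gg_1\ne0$ and $|F_+|\ne|F_-|$ on $[0,1]$. In the Born approximation $h=gg_1/2$, up to a positive factor.

The level splitting can be retained in the Born approximation through the usual ratio of wave numbers, which multiplies $T_s^\pm$ by $[1-(E_{s\pm2}-E_s)/\epsilon]^{1/2}$. Then $\Phi_{s+2}-\Phi_s={\rm artanh}[(E_{s+2}-E_s)/\epsilon]$. If $E_s/\epsilon=b\,s(s+1)/N^2$ with $b$ fixed, (b) holds with $\Phi=bx^2$.

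Now let independent atoms arrive with populations $p_{\pm1}=p$ and $p_0=1-2p$, and put $q=p_0-p$. The condensate performs a Markov chain on the states $w=(s,m)$, with
\begin{equation}
W(w,w')=\sum_{\mu,\mu'}p_\mu|\langle\mu';w'|\mathcal T|\mu;w\rangle|^2\qquad(w'\ne w).
\end{equation}
We absorb into $\mathcal T$ a constant probability that a collision occurs, so that $W(w,w)>0$. This factor does not affect the steady state. All channels are counted, since a spin filter behind the target cannot alter the unconditioned state of the condensate.

Let $P(s,m)$ be a stationary distribution, $P_s$ its marginal, $\av{\cdot}$ its average and $\mathcal S$ its entropy. The zero-polarized beam is $p=0$. For this beam and an initial state $|s,m\rangle$, the joint state remains pure and the outgoing atoms record the path of the chain. The entanglement entropy of condensate and beam is then the entropy of the chain's distribution, which tends to $\mathcal S$. For a mixed beam, $\mathcal S$ is the von Neumann entropy of the condensate.

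Set $\lambda(x)=qh(x)$. Let $\zeta_*=p$ if $\lambda>0$ and $\zeta_*=p_0$ if $\lambda<0$. The main result is that, for $q\ne0$ and $\zeta_*<1$,
\begin{equation}
\sum_s\Big|P_s-\frac2N\rho(x)\Big|=O\Big(\frac{\ln^2N}{\sqrt N}\Big),\qquad
\rho(x)=\frac{x^\gamma e^{-\Phi(x)}}{Z},\qquad \gamma=\frac{1+\zeta_*}{2(1-\zeta_*)},
\label{main}
\end{equation}
where $Z$ normalizes $\rho$ on $[0,1]$. The interaction enters the exponent only through the sign of $h$. The full ensemble falls into four cases.

(i) For $\lambda>0$ the magnetization is Gaussian with variance $Nv(x)$, where
\begin{equation}
v=\frac D\lambda,\qquad D=\frac{1-p}{8}|\alpha-\beta|^2+\frac p4|\alpha+\beta|^2+\frac{1+p}{4}T .
\label{D}
\end{equation}
More precisely,
\begin{align}
&\sum_{s,m}\Big|P(s,m)-\frac{2\rho(x)}{N}\,\frac{e^{-m^2/2Nv(x)}}{\sqrt{2\pi Nv(x)}}\Big|=O(N^{-1/40}),\label{local}\\
&\mathcal S=\frac32\ln N+\int_0^1\rho\,\ln\frac{\sqrt{2\pi e\,v}}{2\rho}\,dx+o(1).\label{ent}
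\end{align}

(ii) For $\lambda<0$ and $p>0$, the difference $s-|m|$ stays bounded in probability, and $\mathcal S=\ln N+O(1)$.

(iii) For $\lambda<0$ and $p=0$, both $s/N$ and $|m|/N$ tend to one in probability.

(iv) For $q=0$, $P\propto e^{-\Phi_s}$ exactly, and $\mathcal S=2\ln N+O(1)$.

In cases (i), (ii) and (iv), and for large $N$, the steady state is unique and is approached from every initial state. The statement (iii) holds for every steady state.

To derive these results we need the transition probabilities. Call a link between $w$ and $w'$ balanced if $e^{-\Phi_s}W(w,w')=e^{-\Phi_{s'}}W(w',w)$. The block of $\mathcal T$ from $s$ to $s+2$ couples a rank-two tensor of the condensate to the quadrupole tensor of the atom. The amplitudes for $\mu\to\mu'$ and $-\mu'\to-\mu$ therefore have equal moduli. By (\ref{amp}), the reverse block is proportional to the transpose. Since $p_\mu=p_{-\mu}$, condition (b) shows that all links which change $s$ are balanced.

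For the links at fixed $s\ge1$, put $\bar m=m+\frac12$ and
\[
G=\alpha_s\frac{s+3/2}{s+1}-\beta_s\frac{s-1/2}{s},\qquad K=\frac{\alpha_s}{s+1}+\frac{\beta_s}{s}.
\]
Inserting the standard CGs for coupling with spin one\cite{edmonds} in (\ref{amp}) gives
\begin{align}
W(m\to m+1)&=\tfrac18(1-\bar m^2/\ell^2)\big[p|G+\bar mK|^2+p_0|G-\bar mK|^2\big],\label{up}\\
W(m+1\to m)&=\tfrac18(1-\bar m^2/\ell^2)\big[p_0|G+\bar mK|^2+p|G-\bar mK|^2\big],\label{down}\\
W(m\mp1\to m\pm1)&=p|K|^2(s^2-m^2)[(s+1)^2-m^2]/16\ell^2 .\label{two}
\end{align}
Only the first pair can be unbalanced:
\begin{equation}
W(m\to m+1)-W(m+1\to m)=-\Lambda_s\bar m\Big(1-\frac{\bar m^2}{\ell^2}\Big),\qquad
\Lambda_s=\frac q2{\rm Re}(GK^*)=\frac{\lambda(x)}N+O(\ell^{-2}).
\label{imb}
\end{equation}
For $q=0$ every link is balanced, which gives (iv).

None of the CGs with $J=s+1$ vanishes. Hence $(s,m)$ is linked in both directions to $(s+2,m)$ and $(s+2,m\pm1)$, and also to $(s+2,m\pm2)$ if $p>0$. For $p>0$ the chain is irreducible. For $p=0$ all states communicate, except possibly $(N,\pm N)$. By (\ref{up}) and (\ref{down}) these two are left with probability proportional to $|\alpha_N|^2$, which is nonzero for large $N$ if $\lambda>0$. This proves the claims of uniqueness and convergence.

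Let $L=W-1$. Up to $O(1/\ell)$, the probability of a step $e=(\Delta s,\Delta m)$ is a polynomial $\omega_e(x,c)$ in $c$ with Lipschitz coefficients. Balance and (\ref{imb}) give $\omega_e=\omega_{-e}$, except that $\omega_{(0,1)}-\omega_{(0,-1)}=-\lambda xc(1-c^2)$. The mean step is therefore $(0,-\lambda xc(1-c^2))+O(1/\ell)$. For a polynomial $\psi$ and $n=0,1,2$, Taylor's formula yields
\begin{equation}
L[\ell^n\psi(c)]=-\frac\lambda N\,\ell^nc(1-c^2)\psi'(c)+O(\ell^{n-2}).
\label{drift}
\end{equation}
At $c=0$, the squared CGs for $J=s\pm1$ tend to $\frac12$ for the atomic component $0$ and to $\frac14$ for $\pm1$. Together with (\ref{up})--(\ref{two}) this gives $\frac12\sum_e\omega_e(x,0)(\Delta m)^2=D(x)$.

First, consider the flux between neighboring total spins. Let $u,\zeta,d$ be the probabilities that the incoming pair has $J=s+1,s,s-1$. The total spin rises with probability $T_s^+u$ and falls with probability $T_s^-d$. The CGs for $J=s$ give
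\begin{equation}
\zeta=p+\frac{qm^2}{s(s+1)}=p+qc^2+O(\ell^{-2}),
\label{zeta}
\end{equation}
with $\zeta=0$ for $s=0$. The mean of $\bm S\cdot\bm f$ vanishes, so $su-\zeta-(s+1)d=0$. With $u+\zeta+d=1$ we obtain
\[
2u=1-\zeta+\frac{1+\zeta}{2s+1},\qquad 2d=1-\zeta-\frac{1+\zeta}{2s+1}.
\]
Define
\[
X_s=e^{\Phi_s}\sum_m(1-\zeta)P(s,m),\qquad Y_s=e^{\Phi_s}\sum_m(1+\zeta)P(s,m).
\]
In a steady state the flux from $s$ to $s+2$ equals the reverse flux. By (b) the amplitudes cancel from this equality, leaving the exact relation
\begin{equation}
X_{s+2}-X_s=\frac{Y_s}{2s+1}+\frac{Y_{s+2}}{2s+5}.
\label{rec}
\end{equation}

This relation controls the small spins, where expansions in $1/\ell$ are useless. We have $0\le X_s\le Y_s$, and $Y_s$ is comparable to $P_s$. Some $s\in[N/4,N/2]$ has $X_s\le C/N$, and summing (\ref{rec}) from there gives $X_N\le C/N$. Also (\ref{rec}) implies $X_{s+2}\ge X_s(2s+5)/(2s+3)$, so $X_s/\sqrt{2s+3}$ is nondecreasing. Summing (\ref{rec}) from the lowest spin now gives
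\begin{equation}
X_s+\sum_{s'\le s}\frac{P_{s'}}{s'+1}\le C\ell^{1/2}N^{-3/2}.
\label{small}
\end{equation}
Consequently, for $\varepsilon\ge1/N$,
\begin{equation}
\av{\ell^{-1}}\le\frac CN,\qquad \av{\ell^{-2}}\le\frac C{N^{3/2}},\qquad {\rm Pr}(x\le\varepsilon)\le C\varepsilon^{3/2}.
\label{moments}
\end{equation}
The second bound follows by summing over dyadic ranges of $\ell$.

Second, consider the orientation $c$. Stationarity gives $\av{L[\ell c^2]}=0$. Since $\lambda$ has one sign and is bounded away from zero, (\ref{drift}) and (\ref{moments}) imply
\begin{equation}
\av{\ell c^2(1-c^2)}\le C,\qquad \av{c^2(1-c^2)}\le CN^{-1/2}.
\label{fixed}
\end{equation}
For the second bound, separate $\ell\le\sqrt N$ from $\ell>\sqrt N$. Thus $c^2$ is near $0$ or $1$.

To decide between them we use an entropy production inequality, of the kind familiar from hydrodynamic limits.\cite{gpv,yau} For a weight $\nu>0$ put $\varphi=P/\nu$ and $Q_\nu(w')=\sum_w\nu(w)W(w,w')/\nu(w')-1$. For every function $\chi\ge0$,
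\begin{equation}
\sum_{w,w'}\chi(w')\nu(w)W(w,w')\Big(\sqrt{\varphi(w')}-\sqrt{\varphi(w)}\Big)^2\le\av{\chi Q_\nu}+\av{(L\chi)\ln\varphi}.
\label{ep}
\end{equation}
Indeed, $(\sqrt{\varphi'}-\sqrt\varphi)^2\le\varphi'-\varphi-\varphi\ln(\varphi'/\varphi)$. After summation and use of $PW=P$, the difference $\varphi'-\varphi$ gives the first average and the logarithm gives the second. Zeros of $P$ are harmless because the chain cannot leave the support of $P$.

Take $\nu=e^{-\Phi_s}$ and call the corresponding function $Q_0$. Only the unbalanced links contribute to it, and (\ref{imb}) gives
\begin{equation}
Q_0=\Lambda_s\Big(1-3c^2-\frac1{4\ell^2}\Big)=\frac\lambda N(1-3c^2)+O(\ell^{-2}).
\label{Q0}
\end{equation}
Choose $\chi=c^2$ if $\lambda>0$ and $\chi=1-c^2$ if $\lambda<0$. By (\ref{drift}), (\ref{moments}) and (\ref{fixed}), $\av{|L\chi|}\le CN^{-3/2}$. States with $P\ge N^{-5}$ have $|\ln\varphi|\le C\ln N$. The other states, $O(N^2)$ in number, contribute $O(N^{-3}\ln N)$ to the last term of (\ref{ep}). As the left side of (\ref{ep}) is nonnegative,
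\[
\av{\lambda\chi(1-3c^2)}\ge-C\eta,\qquad \eta=N^{-1/2}\ln N .
\]
In the first case $\chi(1-3c^2)=-2\chi+3c^2(1-c^2)$, and in the second it equals $\chi-3c^2(1-c^2)$. With (\ref{fixed}) and (\ref{zeta}), both cases give
\begin{equation}
\av\chi\le C\eta,\qquad \av{|\zeta-\zeta_*|}\le C\eta.
\label{orient}
\end{equation}

Third, we solve (\ref{rec}). If $\zeta_*<1$, then (\ref{orient}) says that $Y_s=2\gamma X_s+r_s$ with $\sum_s|r_s|\le C\eta$. Since $X_s\le C/N$,
\[
X_s=\Big(\frac{\ell}{\ell+2}\Big)^\gamma X_{s+2}+O\Big(\frac1{N\ell^2}+\frac{|r_s|+|r_{s+2}|}{\ell}\Big).
\]
We iterate downward from $s=N$. The factors are less than one, so
\[
X_s=\Big(\frac{\ell}{N+1/2}\Big)^\gamma X_N+O(\eta/\ell).
\]
The errors sum to $O(\eta\ln N)$. Because $2e^{\Phi_s}P_s=(1+2\gamma)X_s+r_s$, normalization gives (\ref{main}).

If $\zeta_*=1$, then $\sum_sX_s\le C\eta$, and monotonicity gives $X_s\le C\eta/(N-s)$. Summing (\ref{rec}) from the lowest spin shows that ${\rm Pr}(x\le1-\varepsilon)\le C\eta/\varepsilon$ for fixed $\varepsilon>0$. Together with (\ref{orient}) this proves (iii).

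Fourth, we find the magnetization for $\lambda>0$. Conditions (a) and (c) make $v$ positive and of class $C^2$. Put $y=m/\sqrt N$ and $R=N^{1/20}$. Where $c^2\le\frac12$ we have $y^2\le4\ell c^2(1-c^2)$, so (\ref{fixed}) and (\ref{orient}) give
\begin{equation}
{\rm Pr}(|y|>R)\le CR^{-2}+C\eta\le CN^{-1/10}.
\label{tail}
\end{equation}
Fix a smooth even function $0\le\kappa\le1$ which equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Define $\theta$ by $\theta(0)=0$ and $\theta'(y)=y\kappa(y/R)$, and take the truncated Gaussian weight
\[
\nu=e^{-\Phi_s-\Gamma},\qquad\Gamma=\theta(y)/v(x).
\]
With $W_e^*(w)=e^{\Phi_s-\Phi_{s+\Delta s}}W(w+e,w)$,
\[
Q_\nu=Q_0+\sum_eW_e^*\big(e^{\Gamma(w)-\Gamma(w+e)}-1\big).
\]
The weights $W_e^*$ equal $\omega_{-e}+O(1/\ell)$. Their mean step is $(0,\lambda xc(1-c^2))+O(1/\ell)$, and $\frac12\sum_eW_e^*(\Delta m)^2=D+O(|c|+1/\ell)$. Since $\partial_m\Gamma=O(R/\sqrt N)$ and $\partial_s\Gamma=O(R^2/N)$, the bracket equals
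\[
-\Delta m\,\partial_m\Gamma-\Delta s\,\partial_s\Gamma+\tfrac12(\Delta m)^2\big[(\partial_m\Gamma)^2-\partial_m^2\Gamma\big]+O(R^3N^{-3/2}).
\]
Using (\ref{Q0}), $xc=y/\sqrt N+O(1/N)$ and $D=\lambda v$, we obtain
\begin{equation}
NQ_\nu=\lambda(1-\theta'')+\frac\lambda v\theta'(\theta'-y)+O\Big(R^2|c|+\frac{R\sqrt N}{\ell}+\frac N{\ell^2}+\frac{R^3}{\sqrt N}\Big).
\end{equation}
The first term is bounded and vanishes for $|y|\le R$. The second is never positive. The remainder has mean $O(N^{-1/10})$ by (\ref{moments}) and (\ref{orient}). Thus (\ref{tail}) gives $\av{Q_\nu}\le CN^{-11/10}$, and this bounds the left side of (\ref{ep}) for $\chi=1$.

Consider the window $x\ge N^{-1/40}$, $|y|\le R$. By (\ref{moments}) and (\ref{tail}), the probability outside it is $O(N^{-1/40})$. Inside it $\nu$ is exactly Gaussian in $m$, and $|c|\le N^{-17/40}$. Condition (c) gives $|\alpha-\beta|\ge x/C$, so (\ref{up}) yields $W(m\to m+1)\ge N^{-1/20}/C$ there. Keep only these links in (\ref{ep}). The Cauchy-Schwarz inequality then gives
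\[
\sum_{\rm window}\nu(s,m)\,|\varphi(s,m+1)-\varphi(s,m)|\le CN^{-21/40},
\]
where we used that neighboring values of $\nu$ have bounded ratios.

A Gaussian weight satisfies $\sum_{m'>m}\nu(s,m')\le C\sqrt N\,\nu(s,m)$ for $m\ge0$, and likewise for negative $m$. Writing $\varphi(s,m)-\varphi(s,0)$ as a sum of differences, we conclude that
\[
\sum_{\rm window}|P(s,m)-\varphi(s,0)\nu(s,m)|\le CN^{-1/40}.
\]
Summation over $m$ identifies $\varphi(s,0)$ in terms of $P_s$, and (\ref{main}) then proves (\ref{local}).

The entropies follow from a continuity bound.\cite{fannes} Two distributions on $n$ points at total variation distance $t$ have entropies that differ by at most $t\ln n-t\ln t-(1-t)\ln(1-t)$. Here $n=O(N^2)$ and $t$ is bounded by a negative power of $N$, so the difference vanishes. The entropy of the approximation in (\ref{local}), after normalization, is a Riemann sum that gives (\ref{ent}).

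In case (ii), the same bound and (\ref{main}) give the entropy $\ln N+O(1)$ for $s$ alone. On the event $c^2\ge\frac12$ we have $s-|m|\le2\ell c^2(1-c^2)$, whose mean is bounded by (\ref{fixed}). The complementary event has probability $O(\eta)$. Hence $s-|m|$ is bounded in probability and has bounded entropy. The sign of $m$ adds at most $\ln2$. This completes the derivation.

As an example, take the zero-polarized beam in the Born approximation. The sign of $\lambda$ is that of $(a_2+2a_0)(5a_2-2a_0)$. For $-\frac12<a_0/a_2<\frac52$ we are in case (i), with
\begin{equation}
\rho(x)\propto\sqrt x\,e^{-bx^2},\qquad v(x)=\frac{2g_1^2x^2+g^2(1-x^2)}{8gg_1}.
\end{equation}
The factor $e^{-bx^2}$ is the Gibbs factor of $E_s$ at the temperature $\epsilon/k_B$, while the prefactor differs from the degeneracy $2s+1$ of a thermal ensemble. For $b=0$ the mean total spin tends to $\frac35N$, even if the condensate starts at $s=N$. By (\ref{drift}), $L[\ell^2]=O(1)$, so this relaxation requires at least of order $N^2$ collisions. A description at fixed $s=N$, as in Ref.~\cite{xu}, does not capture it.

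For $^{87}$Rb the two scattering lengths are nearly equal. In the limit $a_0=a_2$, with $b=0$ and the channels still resolved, $v=(1+x^2)/8$. The integral in (\ref{ent}) is then elementary:
\begin{equation}
\mathcal S=\frac32\ln N+\frac12\ln\frac\pi{18}+\frac16+\frac{\pi-2\ln(1+\sqrt2)}{2\sqrt2}+o(1).
\label{Rb}
\end{equation}
The constant is about $-0.219$. This formula does not depend on the Born approximation. For $a_0=a_2$ the interaction has SU(3) symmetry, and the spin space of atom and condensate has just two irreducible components. Every invariant scattering matrix on this space is a combination of $1$ and $\Pi$. Provided its two phases differ, it gives the Born transition probabilities up to a common factor, and hence the same steady state.

For $a_0/a_2>\frac52$ or $a_0/a_2<-\frac12$, the Born amplitudes place the zero-polarized beam in case (iii). The beam then drives $|m|/N$ to one, opposite to its effect on $^{87}$Rb. The ratio $(a_2-a_0)/(a_0+2a_2)\approx-0.46$ reported for $^7$Li corresponds to $a_0/a_2\approx3.5$ and lies in this range.\cite{huh} In the Born approximation (\ref{block}) gives $G\propto\ell g_1/N$. At $a_0/a_2=\frac52$ all links are therefore balanced, and $P\propto e^{-\Phi_s}$ is stationary for every $N$.

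In summary, we have obtained the atom-condensate amplitudes to all orders and derived the ensemble established by a beam with zero mean spin. The amplitudes cancel from the flux balance between total spins, which leaves the power law (\ref{main}). The entropy is $\frac32\ln N$, $\ln N$ or $2\ln N$ to leading order in cases (i), (ii) and (iv). For the zero-polarized beam in case (i) it is entanglement entropy, and its constant term is given by (\ref{ent}). These results assume a frozen spatial mode and resolved channels. They also assume that $E_N/\epsilon$ stays bounded, which restricts the atom number for a given species and beam energy. Beams with nonzero mean spin, and an upper bound on the relaxation time, have not been treated.

\end{document}
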